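\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Hh}{{\mathbb H}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Zeros of zeta functions of Schottky groups]
{A power lower bound for zeta functions of Schottky groups with generic analytic return times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Selberg zeta function of a convex co-compact Schottky group acting on $\Hh^2$ has $\OO(r^{1+\delta})$ zeros up to height $r$ in any vertical strip, where $\delta$ is the dimension of the limit set. This bound is expected to be sharp, and it survives real analytic changes of the return time. We prove a power lower bound in that class: after a generic small analytic change, the number of zeros with $\Re s>-C_0$ and $|\Im s|<r$ exceeds $r^{1+\alpha}$, $\alpha>0$, for arbitrarily large $r$. The previously published lower bounds in strips are sublinear. The proof combines a subharmonicity argument with the construction of a subsystem whose determinant can be estimated from below. The unperturbed case, and the exponent $1+\delta$, remain open.
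\end{abstract}

\maketitle

\section{Introduction}
\label{in}

In this paper we bound from below the number of zeros, in a fixed strip, of zeta functions associated to a Schottky group. For generic real analytic return times we show that a fractal limit set produces polynomially more zeros than a single closed orbit.

The question comes from the work of Guillop\'e, Lin and Zworski \cite{GLZ}. Let $\Gamma\subset\mathrm{PSL}_2(\RR)$ be a non-elementary convex co-compact Schottky group, and let $\delta\in(0,1)$ be the dimension of its limit set $\Lambda$. They proved that the Selberg zeta function satisfies $\log|Z_\Gamma(s)|\leq C(1+|s|)^\delta$ in vertical strips. Following Sj\"ostrand's upper bounds \cite{Sj} and their own numerical experiments, they proposed the {\em fractal Weyl law}
\begin{equation}
\label{eq:conj}
\sharp\{s\;:\;Z_\Gamma(s)=0,\ \Re s>-C_0,\ |\Im s|<r\}\sim r^{1+\delta}\,.
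\end{equation}

The upper bound in \eqref{eq:conj} has since been extended and refined, see \cite{DD}, \cite{Na2}, \cite{Dy}, and the recent papers \cite{Cu}, \cite{So}. Much less is known in the other direction. Trace formulas give a lower bound $r^{1-\epsilon}$, in a strip depending on $\epsilon$. This is due to Guillop\'e and Zworski \cite{GZ} for surfaces, and there are analogues for rational maps \cite{Ch}, Anosov flows \cite{JZ} and Axiom A flows \cite{JT}. Such a bound does not distinguish a Cantor set from a single hyperbolic orbit, which already gives linear growth. The fractal law is known for the exactly solvable Walsh model of Nonnenmacher and Zworski \cite{NZ}. We know of no published superlinear lower bound in a strip for the zeta functions considered here, even generically.

The method of \cite{GLZ} uses the analyticity of the return time, but not its particular form. Let $\DD$ be the union of the Schottky discs and let $T$ be the expanding map on $\Lambda$ defined by the generators (see Section \ref{sg}). Primitive conjugacy classes $\{\gamma\}$ correspond to periodic orbits of $T$, and the length $\ell(\gamma)$ is the sum of $\log|T'|$ over the orbit. Fix a bounded open set $\Omega\supset\DD$ which is symmetric about $\RR$, for instance $\DD$ itself or a large disc. Let $\mathcal A$ be the real Banach space of bounded holomorphic functions on $\Omega$ with $\psi(\bar z)=\overline{\psi(z)}$, with the supremum norm. For $\psi\in\mathcal A$ let $\ell_\psi(\gamma)$ be the sum of $\log|T'|+\psi$ over the orbit, and put
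\begin{equation}
\label{eq:zeta}
Z_\psi(s)=\prod_{\{\gamma\}}\prod_{k=0}^\infty\left(1-e^{-s\ell_\psi(\gamma)-k\ell(\gamma)}\right).
\end{equation}
Thus $Z_0=Z_\Gamma$. For small $\psi$ the product converges for $\Re s$ large and extends to an entire function, and
\begin{equation}
\label{eq:upper}
\log|Z_\psi(s)|\leq C(1+|s|)^\delta
\end{equation}
in every vertical strip (Proposition \ref{p:upper}, see also \cite{AFW} for a related bound). Let $m_\psi(s)$ be the multiplicity of a zero of $Z_\psi$, and let
\[
N_\psi(C_0,r)=\sum\{m_\psi(s)\;:\;\Re s>-C_0,\ |\Im s|<r\}\,.
\]
By Jensen's formula, \eqref{eq:upper} gives $N_\psi(C_0,r)=\OO(r^{1+\delta})$.

\medskip
\noindent
{\bf Theorem.} {\em Let $\Gamma\subset\mathrm{PSL}_2(\RR)$ be a non-elementary convex co-compact Schottky group. There exist $\epsilon_0>0$ and a dense $G_\delta$ subset $\mathcal G$ of the ball $\{\psi\in\mathcal A:\|\psi\|<\epsilon_0\}$ with the following property. For any $C_0>0$ there is $\alpha>0$, depending only on $C_0$ and the Schottky data, such that every $\psi\in\mathcal G$ satisfies
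\begin{equation}
\label{eq:main}
N_\psi(C_0,r)>r^{1+\alpha}
\end{equation}
for an unbounded set of $r$.}

\medskip
\noindent
{\bf Corollary.} {\em Let $\psi\in\mathcal G$ and $0\leq\alpha'<\alpha$. Then
\[
\sum\{m_\psi(s)\;:\;r\leq|\Im s|\leq r+1,\ \Re s>-C_0\}\neq\OO(r^{\alpha'})\,,
\]
and there is a strip in which \eqref{eq:upper} fails with $\alpha'$ in place of $\delta$.}

\medskip

The theorem falls short of \eqref{eq:conj} in three ways. It does not cover $\psi=0$, and so it says nothing about the resonances of the Laplacian on $\Gamma\backslash\Hh^2$. The exponent $\alpha$ is small. Finally, the bound is obtained only along a sequence of heights.

The difficulty is that at height $r$ the transfer operator behaves like a non-normal matrix of size $r^\delta$, which could a priori be nilpotent. Analytic perturbations give little freedom to prevent this: up to errors of size $1/r$, a bounded analytic function has only $\OO(\log r)$ degrees of freedom near $\Lambda$.

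We use them as follows. In Section \ref{wo} we find $M$ words in the generators, with $M$ a small power of $\log r$, which have nearly equal contraction rates and a well conditioned matrix of phases. In Section \ref{po} we construct a polynomial $F$ such that adding an imaginary multiple of $F$ to $\psi$ suppresses all orbits except the concatenations of these words. In Section \ref{es} we show that what remains is a perturbation of an invertible matrix whose size is a power of $r$, so that the zeta function is large. The maximum principle then gives a real multiple of $F$ for which it is large too.

This last step is a form of Herman's subharmonicity argument \cite{He}. Plurisubharmonic functions were used to obtain generic lower bounds for resonances by Christiansen and Hislop \cite{CH}, and for analytic maps by Bandtlow and Naud \cite{BN} and J\'ez\'equel \cite{Je}. Those results concern global orders of growth, rather than strips at high frequency.

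\section{Schottky groups}
\label{sg}

We refer to \cite[Chapter 15]{Bo} for background. Let $\DD_1,\dots,\DD_{2g}$, $g\geq2$, be open discs in $\CC$ with centres on $\RR$ and disjoint closures. Put $\DD=\bigcup\DD_j$, $I_j=\overline{\DD_j}\cap\RR$, and $\bar\jmath=j\pm g$. The group $\Gamma$ is generated by elements $\gamma_j\in\mathrm{PSL}_2(\RR)$, where $\gamma_j$ maps the exterior of $\DD_{\bar\jmath}$ onto $\DD_j$ and $\gamma_{\bar\jmath}=\gamma_j^{-1}$. The map $T$ is equal to $\gamma_j^{-1}$ on $\DD_j$.

All words will be reduced. For $w=w_1\cdots w_k$ we write
\[
|w|=k\,,\quad\gamma_w=\gamma_{w_1}\circ\cdots\circ\gamma_{w_k}\,,\quad
\DD^w=\bigcup_{j\neq\bar w_k}\DD_j\,,\quad\rho(w)=\sup_{\DD^w}|\gamma_w'|\,,
\]
with $\DD^\emptyset=\DD$ and $\rho(\emptyset)=1$. For $l\neq\bar\jmath$ the map $\gamma_j$ sends $\overline{\DD_l}$ into $\DD_j$. Hence it contracts the Poincar\'e metrics of these discs by a factor $\theta<1$. Also
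\begin{equation}
\label{eq:pole}
\frac{\gamma_w''(z)}{\gamma_w'(z)}=-\frac{2}{z-\gamma_w^{-1}(\infty)}\,,\qquad\gamma_w^{-1}(\infty)\in\DD_{\bar w_k}\,.
\end{equation}
These two facts give the standard estimates
\begin{equation}
\label{eq:dist}
\begin{gathered}
\theta_0^{|w|}\leq\rho(w)\leq C\theta^{|w|}\,,\qquad\rho(ww')\asymp\rho(w)\rho(w')\,,\\
|\gamma_w'(z)|\asymp\rho(w)\,,\qquad|\gamma_wz-\gamma_wz'|\asymp\rho(w)|z-z'|\,,\qquad z,z'\in\overline{\DD^w}\,,
\end{gathered}
\end{equation}
for some $\theta_0\in(0,1)$.

For $\psi\in\mathcal A$ the return time along $w$ is
\[
\tau_w(z)=-\log\gamma_w'(z)+\sum_{j=1}^k\psi(\gamma_{w_j\cdots w_k}z)\,,\qquad z\in\DD^w\,,
\]
with the branch of the logarithm which is real on $\RR$. It satisfies $\tau_{ww'}=\tau_w\circ\gamma_{w'}+\tau_{w'}$. The last estimate in the next lemma is a version of the non-integrability condition used by Naud \cite{Na1}.

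\begin{lem}
\label{l:tau}
There is $\epsilon_0>0$ such that, uniformly for $\|\psi\|<\epsilon_0$,
\begin{equation}
\label{eq:tau}
|\tau_w'|+|\tau_w''|\leq C\,,\qquad|\tau_w+\log\gamma_w'|\leq\tfrac14\log(1/\rho(w))+C\qquad\text{on }\DD^w\,.
\end{equation}
If $w\neq w'$ have the same length and $v$ is their longest common suffix, then
\begin{equation}
\label{eq:uni}
|\tau_w'(z)-\tau_{w'}'(z)|\asymp\rho(v)\,,\qquad z\in\DD^w\cap\DD^{w'}\,.
\end{equation}
\end{lem}

\begin{proof}
The function $\psi$ is evaluated only on a fixed compact subset of $\DD$. By Cauchy's estimates, \eqref{eq:pole} and \eqref{eq:dist}, its contribution to $\tau_w'$ and $\tau_w''$ is $\OO(\|\psi\|)$. Its contribution to $\tau_w$ is at most $\epsilon_0|w|$. This gives \eqref{eq:tau} if $\epsilon_0\leq\frac14\log(1/\theta)$.

Write $w=uv$ and $w'=u'v$. Then
\[
\tau_w'(z)-\tau_{w'}'(z)=\gamma_v'(z)\,(\tau_u'-\tau_{u'}')(\gamma_vz)\,.
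\]
The words $u$ and $u'$ end with different letters, so the poles of $\gamma_u$ and $\gamma_{u'}$ lie in different discs. By \eqref{eq:pole}, $|\tau_u'-\tau'_{u'}|\asymp1$ when $\psi=0$. This persists when $\epsilon_0$ is small.
\end{proof}

For $B\geq1$ let $K_B$ be the union of the disjoint intervals $\gamma_{w_0\cdots w_{B-1}}(I_{w_B})$, over all words $w_0\cdots w_B$. We call that word the {\em itinerary} of the interval. By \eqref{eq:dist}, two intervals whose itineraries have longest common prefix $v$ are at distance $\asymp\rho(v)$. The limit set is $\Lambda=\bigcap K_B$.

\section{Properties of the zeta function}
\label{pz}

Let $K$ be either $\Lambda$ or one of the sets $K_B$. For $0<h\leq1$ let $K(h)$ be the $h$-neighbourhood of $K$ in the Poincar\'e metric of $\DD$. On $K(1)$ this metric is uniformly comparable to the Euclidean one, and
\[
\gamma_j(K(h)\cap\DD^j)\subset K(\theta h)\,.
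\]
We write $H^2(U)$ for the space of square integrable holomorphic functions on $U$, and $\|\cdot\|_1$ for the trace norm. The next lemma is the basic estimate of \cite{GLZ}, stated for general weights.

\begin{lem}
\label{l:trace}
Suppose that $K$ is covered by $\mathcal N$ intervals of length $h$. Let $W_j$ be holomorphic on $K(h)\cap\DD^j$, with $|W_j|\leq W$, and put
\begin{equation}
\label{eq:L}
Lu(z)=\sum_{j\,:\,z\in\DD^j}W_j(z)\,u(\gamma_jz)\,,\qquad u\in H^2(K(h))\,.
\end{equation}
Then $\log|\det(I-L)|\leq\|L\|_1\leq CW\mathcal N$.
\end{lem}

\begin{proof}
The operator $L$ is the restriction $H^2(K(h))\to H^2(K(\theta h))$, followed by an operator of norm at most $CW$. Cover $K(\theta h)$ by at most $C\mathcal N$ Euclidean discs of radius $h/C$, whose doubles lie in $K(h)$ and have bounded overlap. The functions vanishing to order $k$ at all the centres form a subspace of codimension at most $C\mathcal Nk$. On that subspace the restriction has norm at most $C2^{-k}$. By the min-max principle, the sum of its characteristic values is at most $C\mathcal N$.
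\end{proof}

The traces of powers of $L$ are given by the holomorphic fixed point formula (see \cite{Ru}, and \cite{BJ} for the spaces $H^2$):
\begin{equation}
\label{eq:fix}
\tr L^k=\sum_w\frac{W_w(x_w)}{1-\gamma_w'(x_w)}\,.
\end{equation}
Here $w$ runs over the cyclically reduced words of length $k$, the point $x_w\in\Lambda$ is the attracting fixed point of $\gamma_w$, and $W_w$ is the product of the weights along its orbit. In particular, $\det(I-L)$ does not depend on $K$ or $h$.

\begin{prop}
\label{p:upper}
For $\|\psi\|<\epsilon_0$ and $W_j=e^{-s\tau_j}$ we have $Z_\psi(s)=\det(I-L)$. This determinant is holomorphic in $s\in\CC$ and in $\psi$ belonging to the complexification of $\mathcal A$. For $\psi\in\mathcal A$, $\|\psi\|<\epsilon_0$, it satisfies \eqref{eq:upper}, and there is $\sigma_1$ such that $|Z_\psi(s)-1|\leq\frac12$ for $\Re s\geq\sigma_1$.
\end{prop}

\begin{proof}
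Our choice of $\epsilon_0$ gives $\ell_\psi\geq\frac34\ell$. Hence the product \eqref{eq:zeta} converges for $\Re s$ large, and tends to $1$ as $\Re s\to\infty$. By \eqref{eq:fix}, its logarithm is $-\sum_k\tr L^k/k$. Holomorphy is seen by keeping $K$ and $h$ fixed.

For \eqref{eq:upper} take $K=\Lambda$ and $h=1/(1+|s|)$. Since $\tau_j$ is real on $\RR$, the weights are bounded on $\Lambda(h)$ when $\Re s$ is bounded. The limit set is covered by $\OO(h^{-\delta})$ intervals of length $h$ (see \cite{GLZ}), and Lemma \ref{l:trace} applies.
\end{proof}

We will pass from the size of $Z_\psi$ to its zeros by means of the following

\begin{lem}
\label{l:little}
Let $\psi\in\mathcal A$, $\|\psi\|<\epsilon_0$, and let $0<A\leq\frac12$, $1\leq r<r'\leq2r$. Then
\[
\int_r^{r'}\log|Z_\psi(-A+it)|\,dt\leq CN_\psi(A,3r)+Cr\,.
\]
\end{lem}

\begin{proof}
By continuity of the left hand side we may assume that no zero has imaginary part $r$ or $r'$. Apply Littlewood's lemma \cite[\S9.9]{Ti} to the rectangle $[-A,\sigma_1]+i[r,r']$. Each zero in it contributes at most $2\pi(\sigma_1+A)$, and the right side contributes $\OO(r)$. On the horizontal sides $\arg Z_\psi=\OO(r^\delta)$, by \eqref{eq:upper} and \cite[\S9.4]{Ti}.
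\end{proof}

\section{Words with equal contraction rates}
\label{wo}

From now on we fix $0<A\leq\frac12$ and $\psi\in\mathcal A$ with $\|\psi\|<\epsilon_0$. We use the three letters
\[
a=1\,,\qquad b=2\,,\qquad c=\bar2\,.
\]
Let $p\in I_a$ be the attracting fixed point of $\gamma_a$, and let $x_*=\gamma_c(p)\in\Lambda\cap I_c$.

The large parameter is $M$, a power of $2$. Fix an integer $C_1\geq1+8\log_2(1/\theta_0)$, and put
\begin{equation}
\label{eq:par}
\begin{gathered}
m=8\log_2M\,,\qquad\beta=M^{-C_1}\,,\qquad\Delta=M^{-8}\beta^4\,,\qquad k=C_1+3\,,\\
d=M\beta^{-2}\,,\qquad n=Md\,,\qquad q=q_0m\,,\qquad\rho_0=\rho(a^q)\,.
\end{gathered}
\end{equation}
The integer $q_0$ will be chosen large, depending on $A$ and the Schottky data, and after that $M\to\infty$. Constants $C$, and the exponents in bounds of the form $M^{\OO(1)}$, depend only on the Schottky data. In particular they do not depend on $q_0$. By \eqref{eq:dist}, the choice of $q_0$ makes $\rho_0$ smaller than any given negative power of $M$.

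Let $J\subset I_c$ be the convex hull of the intervals $\gamma_{ca^q}(I_j)$, $j\neq\bar a$. It contains $x_*$ and has length $\OO(\rho_0)$.

\begin{prop}
\label{p:words}
There are words $u_j,v_j\in\{a,b\}^{km}$, $1\leq j\leq M$, with the following properties. Put
\[
\bw_j=c\,a^qu_j\,a^qv_j\,a\,,\qquad G_j=\gamma_{\bw_j}\,,\qquad\Theta_j=\tau_{\bw_j}\,.
\]
Then $G_j(I_c)\subset J$, and for $x\in J$
\begin{equation}
\label{eq:words}
\begin{aligned}
G_j'(x)&=\eta\,(1+\OO(\Delta))\,,\\
G_j(x)&=X+\rho_1(X_j+\OO(\rho_0))\,,\\
\Theta_j'(x)&=Y+\rho_2Y_j+\OO(\rho_0)\,.
\end{aligned}
\end{equation}
Here $X,Y\in\RR$, $Y_j\in[0,1]$, the numbers $0=X_1<\dots<X_M=1$ are $\beta$-separated, and
\begin{equation}
\label{eq:scales}
M^{-\OO(1)}\rho_0\leq\rho_1\leq C\rho_0\,,\qquad M^{-\OO(1)}\leq\rho_2\leq C\,,\qquad0<\eta\leq C\rho_0\rho_1\,.
\end{equation}
Moreover, there is $\lambda\in[M^3\beta^{-2},2M^3\beta^{-2}]$ such that
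\begin{equation}
\label{eq:F}
\FF=\left(e^{-i\lambda X_jY_l}\right)_{1\leq j,l\leq M}\quad\text{satisfies}\quad\|\FF^{-1}\|\leq\sqrt{2M}\,.
\end{equation}
\end{prop}

\begin{proof}
We start with a counting observation. Suppose that $S\subset\Sigma^k$ has at least $Q^k$ elements. Then for some $0\leq e<k$ there are $Q$ elements of $S$ which agree in the first $e$ coordinates and are pairwise different in the next one. Indeed, otherwise $S$ would have at most $(Q-1)^k$ elements. We use this with $\Sigma=\{a,b\}^m$ and $Q=M^4$.

As $u$ runs over $\{a,b\}^{km}$, the numbers $\log\gamma'_{ca^qu}(p)$ stay in an interval of length $\OO(m)$. Hence some interval of length $\Delta$ contains these numbers for at least $M^{8k}\Delta/M\geq M^{4k}$ words $u$. By the observation we can choose among them $u_1,\dots,u_M$ which have a common prefix $u_0$ and differ pairwise within the next $m$ letters. By \eqref{eq:dist}, the distances between the points $\gamma_{ca^qu_j}(p)$ lie between
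\[
\theta_0^m\rho(ca^qu_0)/C\quad\text{and}\quad C\rho(ca^qu_0)\,.
\]
Let $\rho_1$ be the diameter of this set of points. After reordering we write them as $X+\rho_1X_j$, with $0=X_1<\dots<X_M=1$. The $X_j$ are $\beta$-separated, the first estimate in \eqref{eq:scales} holds, and $\rho(ca^qu_j)\leq C\rho_1$.

We repeat the argument for the numbers $\log\gamma'_{a^qva}(x_*)$, reading the words $v$ from right to left. It gives $v_1,\dots,v_Q$ for which these numbers lie in an interval of length $\Delta$, which have a common suffix, and which differ pairwise within the preceding $m$ letters. By \eqref{eq:uni},
\[
\tau'_{a^qv_la}(x_*)=Y+\rho_2Y_l\,,\qquad1\leq l\leq Q\,,
\]
where the $Y_l\in[0,1]$ are $\beta$-separated and $\rho_2$ is as in \eqref{eq:scales}.

Next we select $\lambda$, and $M$ of the words $v_l$. For $j\neq j'$, the average of
\[
\Big|\frac1Q\sum_{l=1}^Qe^{-i\lambda(X_j-X_{j'})Y_l}\Big|^2
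\]
over $\lambda\in[M^3\beta^{-2},2M^3\beta^{-2}]$ is at most $Q^{-1}+2M^{-3}$, as one sees by expanding the square. Let $\Phi$ be the $Q\times M$ matrix with entries $e^{-i\lambda X_jY_l}$. It follows that for some $\lambda$ in this interval the Hilbert--Schmidt norm of $Q^{-1}\Phi^*\Phi-I$ is at most $\frac12$. Then
\[
\|\Phi f\|_{\ell^\infty}^2\geq Q^{-1}\|\Phi f\|_{\ell^2}^2\geq\tfrac12\|f\|_{\ell^2}^2\,,\qquad f\in\CC^M\,.
\]
Let $\Phi_0$ be an $M\times M$ submatrix whose determinant has the largest modulus. By Cramer's rule, every row of $\Phi$ is a combination of the rows of $\Phi_0$ with coefficients of modulus at most $1$. Hence $\|\Phi f\|_{\ell^\infty}\leq\sqrt M\|\Phi_0f\|_{\ell^2}$. We keep the words $v_l$ corresponding to the rows of $\Phi_0$, and relabel them $v_1,\dots,v_M$. This gives \eqref{eq:F}.

Finally, put $\eta=\gamma'_{ca^qu_1}(p)\,\gamma'_{a^qv_1a}(x_*)$, so that $\eta\leq C\rho_1\rho_0$. For $x\in J$ we have
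\[
x=x_*+\OO(\rho_0)\,,\qquad\gamma_{a^qv_ja}(x)=p+\OO(\rho_0)\,,\qquad\gamma'_{a^qv_ja}(x)=\OO(\rho_0)\,.
\]
We may assume that $\rho_0\leq\Delta$. The estimates \eqref{eq:words} now follow from the chain rule, \eqref{eq:pole} and \eqref{eq:tau}.
\end{proof}

The words $\bw_j$ will be called {\em blocks}. They all have length $B=2q+2km+2\leq Cq_0\log M$, and the letter $c$ occurs in them only in the first position. The height at which we will work is
\begin{equation}
\label{eq:height}
r=\frac{\lambda}{\rho_1\rho_2\,\eta^{n-1}}\,,\qquad h=\frac1r\,.
\end{equation}
Since $\theta_0^B/C\leq\eta\leq C\rho_0^2$, for $q_0$ large we have
\begin{equation}
\label{eq:rsize}
M^{2n}\leq r\leq M^{C_2q_0n}
\end{equation}
with $C_2$ depending only on the Schottky data.

\section{A polynomial which isolates the blocks}
\label{po}

The gaps between the intervals of $K_B$ are at least $\theta_0^B/C$, which is much larger than $h$. Hence each point of $K_B(h)$ has a well defined itinerary $w_0\cdots w_B$, and any function of the itinerary is holomorphic on $K_B(h)$. We call a point {\em good} in either of the following two cases, and {\em bad} otherwise:
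\begin{itemize}
\item[(i)] $w_0\neq c$, and $c$ occurs among $w_1,\dots,w_{B-1}$;
\item[(ii)] $w_0\cdots w_B=\bw_jc$ for some $j$.
\end{itemize}
Let $\nu$ be the least $e\leq B-2$ with $w_e=c$, or $B-1$ if there is none. Let $\nu^+$ be the same function of the shifted word $w_1\cdots w_B$, so that $\nu^+(\gamma_jz)=\nu(z)$. Put $\kappa=n^2$.

\begin{prop}
\label{p:poly}
There is a real polynomial $F$, with $\|F\|\leq e^{C_\Omega n}$, such that the function
\[
\widetilde F=F+\kappa(\nu^+-\nu)
\]
has the following properties on $K_B$:
\begin{equation}
\label{eq:poly}
\begin{aligned}
\widetilde F&\geq0&&\text{everywhere,}\\
\widetilde F&\geq\kappa&&\text{at bad points,}\\
\widetilde F&\leq2e^{-n}&&\text{at good points of type {\rm(i)},}\\
\widetilde F&\leq2M^{-3}&&\text{on }G_j(J),\ 1\leq j\leq M\,.
\end{aligned}
\end{equation}
The constant $C_\Omega$ depends only on $\Omega$ and the Schottky data.
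\end{prop}

\begin{proof}
We use the coordinate $\xi=(z-X)/\rho_1$. Let $\xi_j$ be the coordinate of $G_j(x_*)$. By \eqref{eq:words}, the $\xi_j$ lie in $[-1,\frac32]$ and are $\beta/2$-separated. Define
\[
\phi_j(\xi)=\Big(1-\frac{(\xi-\xi_j)^2}{100}\Big)^d\,,\qquad
P_0(\xi)=\Big(1-\sum_{j=1}^M\phi_j(\xi)\Big)^2+\Big(\frac\xi4\Big)^{2d}\,.
\]
Then $P_0\geq0$ on $\RR$, and $P_0(\xi)\geq1$ for real $\xi$ with $|\xi|\geq4$. Suppose that $\xi\in[-4,4]$, that $\xi_j$ is the nearest of our points, and that $y=|\xi-\xi_j|$. Since $d\beta^2=M$,
\begin{equation}
\label{eq:phi}
\frac{y^2}{100}\leq1-\phi_j(\xi)\leq\frac{d\,y^2}{100}\,,\qquad0\leq\sum_{l\neq j}\phi_l(\xi)\leq Me^{-M/1600}\,.
\end{equation}
Put $y_0=\eta/\rho_1$. It is bounded below by a power of $M$, so the last term in \eqref{eq:phi} is smaller than any power of $y_0$. Let
\[
P(z)=\kappa BM\,y_0^{-4}P_0(\xi)\,.
\]

The itinerary of a bad point of $K_B\cap I_c$ differs from each $\bw_jc$. Hence such a point is at distance at least $\rho(\bw_j)/C\geq\eta/C$ from each $G_j(x_*)$, that is, $y\geq y_0/C$. On $G_j(J)$, on the other hand, $y\leq C\rho_0y_0$ and $|\xi|\leq2$. So \eqref{eq:phi} gives, for $q_0$ and $M$ large,
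\begin{equation}
\label{eq:P}
\begin{gathered}
P\geq\kappa B\ \text{ at the bad points of }K_B\cap I_c\,,\\
P\leq M^{\OO(1)}\rho_0^4+e^{-M/C}\leq M^{-3}\ \text{ on }G_j(J)\,.
\end{gathered}
\end{equation}
The degree of $P$ is $4d$, and $|\xi|\leq M^{Cq_0}$ on $\Omega$. As $n=Md$, we have $|P|+\kappa B\leq M^{Cq_0d}\leq e^n$ on $\overline\Omega$.

Let $E=\bigcup I_j$, and let $\chi_c$ be the characteristic function of $I_c$ on $E$. Put
\[
F_0=\kappa+\chi_c\,(P-\kappa B)\,,\qquad\widetilde F_0=F_0+\kappa(\nu^+-\nu)\,.
\]
If $w_0\neq c$ then $\widetilde F_0=\kappa(1+\nu^+-\nu)$. This is $0$ at good points and $\kappa$ at bad points. If $w_0=c$ then $\widetilde F_0=P+\kappa(\nu^++1-B)$. This is $P$ at good points, and by \eqref{eq:P} it is at least $\kappa$ at bad points.

It remains to replace $\chi_c$ by a polynomial. It extends holomorphically to a neighbourhood of $E$, and $\CC\setminus E$ is connected. By the Bernstein--Walsh theorem \cite[\S6.3]{Ra} there is a real polynomial $\chi$ of degree $\OO(n)$ with $|\chi-\chi_c|\leq e^{-2n}$ on $E$. Since $\chi$ is bounded by $2$ on an interval, it is bounded by $e^{C_\Omega n}$ on $\Omega$. The polynomial
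\[
F=\kappa+e^{-n}+\chi\,(P-\kappa B)
\]
satisfies $0\leq F-F_0\leq2e^{-n}$ on $E$, and \eqref{eq:poly} follows.
\end{proof}

Increasing $C_\Omega$ if necessary, we may assume that
\begin{equation}
\label{eq:R}
R=e^{C_\Omega n}\quad\text{bounds $\|F\|$, and bounds $|\widetilde F|$ and $|\widetilde F'|$ on $K_B(h)$}\,.
\end{equation}
By \eqref{eq:rsize} we have $hR\leq e^{-n}$ for $M$ large. Thus $\widetilde F$ changes by $\OO(e^{-n})$ between a point of $K_B(h)$ and the nearest point of $K_B$.

For $\zeta\in\CC$ let $L(s,\zeta)$ be the operator \eqref{eq:L} on $H^2(K_B(h))$ with the weights
\[
W_j(z)=\exp\big(-s\tau_j(z)-s\zeta\widetilde F(\gamma_jz)\big)\,.
\]
Replacing $\widetilde F$ by $F$ amounts to conjugating by the locally constant function $e^{s\zeta\kappa\nu}$. Hence
\begin{equation}
\label{eq:conjug}
Z_{\psi+\zeta F}(s)=\det(I-L(s,\zeta))\,.
\end{equation}

\begin{lem}
\label{l:half}
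Let $s=-A+it$ with $r\leq t\leq2r$. If $|\zeta|\leq1/R$ and $\Im\zeta\leq0$, then the weights of $L(s,\zeta)$ are bounded by a constant, and
\[
\log|Z_{\psi+\zeta F}(s)|\leq Cr\,.
\]
\end{lem}

\begin{proof}
We have $\Re(s\zeta)=-A\Re\zeta-t\Im\zeta\geq-1/R$, and $0\leq\widetilde F\leq R$ on $K_B$. Therefore, on $K_B(h)$,
\[
\Re(s\zeta\widetilde F)\geq-1-C|s\zeta|hR\geq-C\,.
\]
The factors $e^{-s\tau_j}$ are bounded because $h|s|\leq C$. Now apply Lemma \ref{l:trace} with $\mathcal N=\OO(r)$.
\end{proof}

\section{Estimates in terms of the number of blocks}
\label{es}

Put $N=M^n$. The main step is the following lower bound at one complex value of $\zeta$.

\begin{prop}
\label{p:main}
Let $\zeta_0=-i/r$. If $q_0$, and then $M$, are large enough, then
\[
\log|Z_{\psi+\zeta_0F}(-A+it)|\geq N\qquad\text{for }\ r\leq t\leq(1+\Delta)r\,.
\]
\end{prop}

We fix such an $s=-A+it$ and write $L=L(s,\zeta_0)$. Note that $s\zeta_0=(t+iA)/r$ is bounded and has real part at least $1$. Let $L_0$ be obtained from $L$ by replacing $W_j(z)$ by $0$ whenever $\gamma_jz$ is bad. By \eqref{eq:poly} and Lemma \ref{l:trace},
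\begin{equation}
\label{eq:bad}
\|L-L_0\|_1\leq Cre^{-\kappa}\,.
\end{equation}

We first describe $L_0$. A {\em chain} is a sequence of good points $z_1=\gamma_{j_1}z$, $z_2=\gamma_{j_2}z_1,\dots$ in $K_B(h)$. The definition of good points has two consequences:
\begin{itemize}
\item[(a)] among any $B$ consecutive points of a chain, one lies in $\DD_c$;
\item[(b)] if $z\in\DD_c$, then the chains of length $B$ starting from $z$ are exactly those for which $j_B\cdots j_1$ is a block.
\end{itemize}
Therefore
\begin{equation}
\label{eq:induced}
L_0^Bu(z)=\sum_{l=1}^MV_l(z)\,u(G_lz)\,,\qquad V_l=e^{-s\Theta_l-s\zeta_0S_l}\,,\qquad z\in K_B(h)\cap\DD_c\,,
\end{equation}
where $S_l(z)$ is the sum of $\widetilde F$ over the chain from $z$ to $G_lz$.

For $\bj=j_1\cdots j_n\in\{1,\dots,M\}^n$ put $G_\bj=G_{j_1}\circ\cdots\circ G_{j_n}$ and $x_\bj=G_\bj(x_*)\in J$. Let $D_\bj\subset K_B(h)$ be the Euclidean disc with centre $x_\bj$ and radius $h_1=h/C$. The letter $\bv$ will denote a sequence of length $n-1$.

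Since $n\Delta\leq1$, \eqref{eq:words} and \eqref{eq:dist} give $|G_\bj'|\asymp\eta^n$ on $\DD_c$. Also $|G_lz-x_*|\leq C\rho_0$ for $z\in\DD_c$. By \eqref{eq:height} and \eqref{eq:scales},
\begin{equation}
\label{eq:small}
|G_\bj(G_lz)-x_\bj|\leq C\eta^n\rho_0=Ch\,\frac{\lambda\eta\rho_0}{\rho_1\rho_2}\leq M^{\OO(1)}\eta\,h_1\,,\qquad z\in\DD_c\,.
\end{equation}
In particular, $G_l$ maps $D_{\bv j}$ into the disc with centre $x_{l\bv}$ and radius $\varepsilon h_1$, where $\varepsilon=M^{\OO(1)}\eta$. We can therefore define an operator on the abstract direct sum $\bigoplus_\bj H^2(D_\bj)$ by
\[
(\MM u)_{\bv j}(z)=\sum_{l=1}^MV_l(z)\,u_{l\bv}(G_lz)\,.
\]

By (a), (b) and \eqref{eq:fix}, we have $\tr L_0^e=0$ unless $B$ divides $e$. The fixed point formula also gives $\tr L_0^{Be}=B\tr\MM^e$, since both sides are $B$ times the same sum over sequences of $e$ blocks. Hence $\det(I-zL_0)=\det(I-z^B\MM)$ for all $z$, and
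\begin{equation}
\label{eq:same}
\det(I-L_0)=\det(I-\MM)\,.
\end{equation}

On the discs $D_\bj$, \eqref{eq:poly} gives $S_l=\OO(M^{-3})$, and \eqref{eq:tau} then gives
\begin{equation}
\label{eq:V}
\eta^{-3A/4}/C\leq|V_l|\leq C\eta^{-5A/4}\,.
\end{equation}
Let $\Pi_e$ be the orthogonal projection onto the span of the $N$ monomials $(z-x_\bj)^e$. The operator $\BB=\Pi_0\MM\Pi_0$ is the $N\times N$ matrix
\[
(\BB f)_{\bv j}=\sum_{l=1}^MV_l(x_{\bv j})f_{l\bv}\,.
\]

\begin{lem}
\label{l:B}
All characteristic values of $\BB$ are at least $\eta^{-3A/4}/(C\sqrt M)$.
\end{lem}

\begin{proof}
After a permutation of its columns, $\BB$ is the direct sum over $\bv$ of the $M\times M$ matrices $\BB_\bv=(V_l(x_{\bv j}))_{j,l}$. Fix $\bv$ and put $\delta_j=x_{\bv j}-x_{\bv1}$. By the mean value theorem on $J$ and \eqref{eq:words},
\begin{gather*}
\delta_j=\eta^{n-1}\rho_1(1+\OO(n\Delta))(X_j+\OO(\rho_0))\,,\\
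\Theta_l(x_{\bv j})-\Theta_l(x_{\bv1})=\delta_j\,(Y+\rho_2Y_l+\OO(\rho_0))\,.
\end{gather*}
By \eqref{eq:height}, $t\eta^{n-1}\rho_1\rho_2=\lambda(1+\OO(\Delta))$. By \eqref{eq:par}, $\lambda n\Delta\leq2M^{-3}$. For $q_0$ large we also have $\lambda\rho_0/\rho_2\leq M^{-3}$. It follows that
\[
s\big(\Theta_l(x_{\bv j})-\Theta_l(x_{\bv1})\big)=it\delta_jY+i\lambda X_jY_l+\OO(M^{-3})\,.
\]
Since $S_l=\OO(M^{-3})$, we obtain
\[
\BB_\bv=\operatorname{diag}\big(e^{-it\delta_jY}\big)\,(\FF+\mathcal E_\bv)\,\operatorname{diag}\big(e^{-s\Theta_l(x_{\bv1})}\big)\,,\qquad\|\mathcal E_\bv\|\leq CM^{-2}\,.
\]
The first factor is unitary. The second is controlled by \eqref{eq:F}, and the third by \eqref{eq:V}.
\end{proof}

\noindent
{\bf Remark.} A cyclic shift composed with a direct sum of small matrices is also the structure of the Walsh quantized baker's map in \cite{NZ}. There the small matrices are all equal, and the spectrum can be computed. Here they agree only up to diagonal factors whose phases we do not control, so we use only their characteristic values.

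\begin{lem}
\label{l:M}
For $q_0$ large, $\log|\det(I-\MM)|\geq\frac32N$ and $\|(I-\MM)^{-1}\|\leq\eta^{-1}$.
\end{lem}

\begin{proof}
For $q_0$ large the lower bound in Lemma \ref{l:B} exceeds $2e^2$. Hence
\[
|\det(I-\MM\Pi_0)|=|\det(I-\BB)|\geq e^{2N}\,,\qquad\|(I-\BB)^{-1}\|\leq C\sqrt M\,\eta^{3A/4}\,.
\]
Each component of $\MM u$ involves $M$ components of $u$, and conversely. So \eqref{eq:V} gives
\[
\|\MM\Pi_e\|\leq CM\eta^{-5A/4}\sqrt{e+1}\;\varepsilon^e\,,\qquad e=0,1,2,\dots\,.
\]
From the identity
\[
(I-\MM\Pi_0)^{-1}=I+\MM\Pi_0(I-\BB)^{-1}\Pi_0
\]
we see that this inverse has norm at most $M^{\OO(1)}\eta^{-A/2}$. Write
\[
I-\MM=(I-\MM\Pi_0)(I-\mathcal E)\,,\qquad\mathcal E=(I-\MM\Pi_0)^{-1}\sum_{e\geq1}\MM\Pi_e\,.
\]
Each $\Pi_e$ has rank $N$. Therefore both $\|\mathcal E\|$ and $\|\mathcal E\|_1/N$ are at most
\[
M^{\OO(1)}\eta^{1-7A/4}\leq M^{\OO(1)}\eta^{1/8}\leq\tfrac14
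\]
when $q_0$ is large. Thus $\log|\det(I-\mathcal E)|\geq-2\|\mathcal E\|_1\geq-N/2$, and both statements follow.
\end{proof}

This is the last condition on $q_0$, which is now fixed.

\begin{lem}
\label{l:res}
We have $\|(I-L_0)^{-1}\|\leq M^{Cq_0n}$.
\end{lem}

\begin{proof}
The inverse exists by \eqref{eq:same} and Lemma \ref{l:M}. Let $u-L_0u=f$. Then $u-L_0^Bu=f_1$, where $f_1=\sum_{e<B}L_0^ef$. As the weights are bounded, $\|f_1\|\leq C^B\|f\|$. Let $\tilde u$ and $\tilde f_1$ be the families of restrictions of $u$ and $f_1$ to the discs $D_\bj$. By \eqref{eq:induced}, $(I-\MM)\tilde u=\tilde f_1$. Hence
\[
\|\tilde u\|\leq\eta^{-1}\sqrt N\,C^B\|f\|\,.
\]

Now let $z\in K_B(h)$, and substitute the equation $u=f+L_0u$ into itself repeatedly. This expresses $u(z)$ as a sum over chains starting from $z$. By (a), a chain either ends or reaches $\DD_c$ within $B$ steps. By (b), it can then continue only through complete blocks, or end within $B$ further steps. After $n+1$ blocks it is, by \eqref{eq:small}, within $h_1/2$ of one of the points $x_\bj$, and there we stop the expansion.

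No chain used has more than $(n+2)B$ steps. The values of $f$ at the points of the chains are at most $Ch^{-1}\|f\|$, since these points lie in $K_B(\theta h)$. The values of $u$ at the stopping points are at most $Ch^{-1}\|\tilde u\|$. Therefore
\[
|u(z)-f(z)|\leq C^{nB}h^{-1}(\|f\|+\|\tilde u\|)\,.
\]
The lemma follows from $B\leq Cq_0\log M$ and \eqref{eq:rsize}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
Recall that $\kappa=n^2$ and $n\geq M$. By \eqref{eq:bad}, \eqref{eq:rsize} and Lemma \ref{l:res},
\[
\|(I-L_0)^{-1}(L-L_0)\|_1\leq M^{Cq_0n}e^{-n^2}\longrightarrow0\,,\qquad M\to\infty\,.
\]
Hence $|\det(I-L)|\geq\frac12|\det(I-L_0)|$. We conclude by \eqref{eq:conjug}, \eqref{eq:same} and Lemma \ref{l:M}.
\end{proof}

\begin{proof}[Proof of Theorem]
For $0<A\leq\frac12$ let $q_0$ be as above, and put $\alpha=1/(2C_2q_0)$. This number does not depend on $\psi$. For an integer $j\geq1$ let
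\[
\mathcal U_{A,j}=\{\psi\in\mathcal A\;:\;\|\psi\|<\epsilon_0,\ \ N_\psi(A,r')>(r')^{1+\alpha}\text{ for some }r'>j\}\,.
\]
The zeros are counted in an open set, so $\mathcal U_{A,j}$ is open by Hurwitz's theorem. We claim that it is dense in the ball.

Fix $\psi$ in the ball and $0<\epsilon<\min(1,\epsilon_0-\|\psi\|)$. With $F$, $r$ and $R$ constructed as above, consider
\[
U(\zeta)=\frac1{\Delta r}\int_r^{(1+\Delta)r}\log|Z_{\psi+\zeta F}(-A+it)|\,dt\,.
\]
This function is subharmonic in $\CC$. By Lemma \ref{l:half}, $U\leq Cr$ on the half-disc
\[
\{\zeta\;:\;|\zeta|\leq\epsilon/R,\ \Im\zeta\leq0\}\,.
\]
For $M$ large the half-disc contains $\zeta_0=-i/r$, and $U(\zeta_0)\geq N$ by Proposition \ref{p:main}. The harmonic measure of the semicircle, seen from $\zeta_0$, is at most $CR/(\epsilon r)$. The maximum principle therefore gives
\[
N\leq\max\Big(0,\sup_{-\epsilon/R\leq\zeta\leq\epsilon/R}U(\zeta)\Big)+CR/\epsilon\,.
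\]
Since $R=e^{C_\Omega n}$ and $N=M^n$, the last term is $o(N)$ as $M\to\infty$. Hence there is a {\em real} $\zeta$, with $|\zeta|\leq\epsilon/R$, for which $U(\zeta)\geq N/2$.

The function $\psi'=\psi+\zeta F$ belongs to $\mathcal A$, and $\|\psi'-\psi\|\leq\epsilon$. By Lemma \ref{l:little},
\[
N_{\psi'}(A,3r)\geq\Delta Nr/C-r\,.
\]
By \eqref{eq:rsize} we have $N\geq r^{2\alpha}$, while $\Delta=M^{-\OO(1)}=r^{-o(1)}$. So the right hand side exceeds $(3r)^{1+\alpha}$ for $M$ large. Since $r\to\infty$ with $M$, we obtain $\psi'\in\mathcal U_{A,j}$, which proves the claim.

By Baire's theorem, the intersection $\mathcal G$ of the sets $\mathcal U_{A,j}$, over $j\geq1$ and $A=\frac12,\frac13,\dots$, is a dense $G_\delta$ subset of the ball. Given $C_0>0$, we choose one of these $A$ with $A\leq C_0$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary]
A local bound $\OO(r^{\alpha'})$ would give $N_\psi(C_0,r)=\OO(r^{1+\alpha'})$ by summation, contradicting \eqref{eq:main}. If \eqref{eq:upper} held in every strip with the exponent $\alpha'$, then Jensen's formula on discs centred on $\Re s=\sigma_1$ would give such a local bound.
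\end{proof}

\noindent
{\bf Remark.} Proposition \ref{p:words} holds for $\psi=0$, so the subsystem we use is present in every Schottky surface. The perturbation is needed only to isolate it. For that the polynomial $P$ must nearly vanish at $M$ prescribed points, and $M$ has to grow like a power of $\log r$ for $N$ to be a power of $r$. This is why the argument does not apply to deformations of the hyperbolic structure, which form a finite dimensional family.

\end{document}
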